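# Black Hole Entropy and the Contact Term at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop free energy of a general massless four-dimensional gauge theory as a function of the cone angle at a horizon. It is a quadratic form in Kabat's one-loop functions for spin zero, one-half and one, plus a term proportional to the beta function. The spin one function enters with its contact term. At one loop that term is invisible in the stress tensor, but at two loops it contributes, and it is needed to reproduce the known correction to the central charge $c$. For weakly coupled conformal theories we obtain the order $g^2$ correction to the conical entropy as an exact function of the angle. At Banks–Zaks fixed points the edge constant separating this entropy from the bulk thermal entropy is not renormalized at this order, and the result also determines the correction to the stress tensor three-point function.

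## 1. Introduction and Overview

The entropy that a quantum field adds to a black hole is read off from its partition function on a cone of angle $\beta$ around the horizon. Kabat [1] compared this with the entropy of entanglement, which is the thermal entropy of the field in Rindler space. He found agreement for free scalars and spinors, and an additional contact term for a free gauge field.

Set $\nu=2\pi/\beta=2\pi T$. For $n_s$ real scalars, $n_W$ Weyl fermions and $n_V$ vectors in four dimensions, his result takes the form

$$
\beta F=-\beta A_\perp\left(n_s\kappa_0-2n_W\kappa_{1/2}+2n_V\kappa_1\right)\int_{\epsilon^2}^\infty\frac{d\ell}{(4\pi\ell)^2},
$$

$$
\kappa_0=\frac{\nu^2-1}{12},\qquad \kappa_{1/2}=-\frac{\nu^2-1}{24},\qquad \kappa_1=\frac{\nu^2-1}{12}-\frac{\nu-1}{2}. \tag{1.1}
$$

The last term of $\kappa_1$ is the contact term.

This term is now well understood at one loop. Donnelly and Wall, and Huang, identified it with the entropy of edge modes [2]. Its universal part is $-\frac13\log(R/\epsilon)$ for a spherical horizon of radius $R$. It has been extended to curved horizons and higher spins [3] and related to forces between cosmic strings [4]. The effect of heavy charges on the Maxwell logarithm was analyzed in [5].

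Much less is known with interactions. There are calculations for scalar and large $N$ vector models [6]. For gauge theories there are results at strong coupling [7] and with supersymmetric boundary conditions [8], and two-loop partition functions on $S^3\times S^1$ [9]. At weak coupling, the flat space pressure [10] gives the limit $\beta\to0$, and the central charges give the first terms around $\beta=2\pi$ [11,12]. The next term involves the stress tensor three-point function, whose correction was recently bounded by Kusuki and Tang [13]. To our knowledge, the interaction correction at general $\beta$ has not been calculated for any weakly coupled four-dimensional gauge theory with thermal boundary conditions.

We calculate it here. The cone is conformal to the optical space $S^1_\beta\times H^3$,

$$
dz^2+z^2d\tau^2+d\mathbf x_\perp^2=z^2\left(d\tau^2+ds^2_{H^3}\right),
$$

on which the Rindler thermal ensemble is defined. Let $f(\nu)=f_1+f_2+\dots$ be the loop expansion of the free energy per unit volume of $H^3$.

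Take a simple or abelian gauge group $G$ with coupling $g$ and adjoint Casimir $C_A$. Let $T_F$ be the total index of the Weyl fermions, and $T_S$ that of the scalars, with a real representation counting one half. The scalars are conformally coupled. In a real basis their interactions are $(\frac12y^a_{ij}\phi_a\psi_i\psi_j+{\rm h.c.})+\frac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d$. Our main result is

$$
\begin{aligned}
16\pi^4f_2={}&g^2\dim G\left[C_A\kappa_1^2+T_F\left(\kappa_{1/2}^2-2\kappa_{1/2}\kappa_1\right)+T_S\left(\tfrac12\kappa_0^2+2\kappa_0\kappa_1\right)+\frac{b_0}{4}(\nu-1)\right]\\
&+\tfrac12\,{\rm tr}\left(y^ay^{a\dagger}\right)\left(\kappa_{1/2}^2-2\kappa_{1/2}\kappa_0\right)+\tfrac18\lambda_{aabb}\,\kappa_0^2 ,
\end{aligned}\tag{1.2}
$$

where $b_0=\frac{11}3C_A-\frac23T_F-\frac13T_S$. An additive constant, which is a curvature-squared counterterm, is fixed by $f_2(1)=0$. For a product group one sums the first line over the factors.

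Apart from the $b_0$ term, (1.2) is the flat space two-loop free energy with each thermal tadpole replaced by the corresponding function (1.1). The matter diagrams are evaluated directly for all $\beta$. The pure gluon term is derived for $\beta\le2\pi$ and defined for $\beta>2\pi$ by analytic continuation, the procedure that [1] uses for fermions.

Three consequences follow.

(i) The contact term enters a local, gauge invariant observable. It produces a term proportional to $g^2T^3$ in the energy density.

(ii) For conformal theories, (1.2) gives the correction to the logarithmic term of the conical entropy at every angle. At Banks–Zaks fixed points, the edge constant $-\frac13\dim G\,\log(R/\epsilon)$ receives no correction of order $g^2$.

(iii) At Banks–Zaks fixed points, all three coefficients of $\langle TTT\rangle$ are determined at order $g^2$.

Section 2 constructs the propagators. Section 3 treats scalars and spinors, and shows that the two-loop integrand is a total derivative. Section 4 adds an abelian gauge field, and Section 5 obtains the gluon self-interactions from a supersymmetry Ward identity. Section 6 discusses the entropy.

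## 2. Propagators

Let $\rho$ be the geodesic distance on $H^3$ and $\tau$ the Euclidean time difference. We write

$$
s=\sinh\rho,\qquad K=\coth\rho,\qquad w=\rho+i\tau,\qquad \sigma=2(\cosh\rho-\cos\tau).
$$

Twisted boundary conditions will be needed in Section 5, so we let a field have frequencies $\omega\in\nu\mathbb Z+\mu$, with $0\le\mu<\nu$. The thermal values are $\mu=0$ for bosons and $\mu=\nu/2$ for fermions. The thermal state at $\nu=1$ is the Minkowski vacuum.

All propagators are built from the two sums

$$
u(x)=T\sum_{\omega\ge0}e^{-\omega x},\qquad v(x)=T\sum_{\omega<0}e^{\omega x}.
$$

With $U=2\pi u$ and $V=2\pi v$,

$$
V(x)=-U(-x)=\frac{\nu e^{\mu x}}{e^{\nu x}-1}=\frac1x+p+qx+rx^2+tx^3+\dots \tag{2.1}
$$

Here $p=\mu-\nu/2$ and $q=\frac12(\mu^2-\nu\mu+\nu^2/6)$, while $\partial_\mu^2t=q$. The vacuum value of $q$ is $\frac1{12}$ for bosons and $-\frac1{24}$ for fermions. A prefix $\delta$ denotes the difference from the vacuum value, and we set $j=\delta q$. For thermal boundary conditions, $j=\kappa_0$ for bosons and $j=\kappa_{1/2}$ for fermions.

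The Green's function of a conformal scalar at frequency $\omega$ is $e^{-|\omega|\rho}/4\pi s$. Therefore

$$
G=\frac{H}{4\pi s},\qquad H=u(\bar w)+v(w),\qquad G_{\rm vac}=\frac1{4\pi^2\sigma}.
$$

Near the origin,

$$
\delta G=\frac{\rho}{4\pi^2s}\left[\,j+2ir\tau+\delta t\,(\rho^2-3\tau^2)+\dots\right]. \tag{2.2}
$$

In particular, the tadpole of a scalar is $j/4\pi^2$.

For a Weyl fermion we use a frame parallel transported along the geodesic. The propagator is then diagonal in the spin along the geodesic. Its entries $F_\pm/4\pi s$ obey $F_\pm'\mp\omega F_\pm=F_\mp/s$. For $\omega>0$ the decaying solution with the flat space singularity is $F_-=(2\omega+K)e^{-\omega\rho}$ and $F_+=-e^{-\omega\rho}/s$. For $\omega<0$ the two entries are exchanged and change sign. Summing over frequencies gives $F_-=\mathcal A$ and $F_+=-\mathcal B$, where

$$
\mathcal A=Ku(\bar w)-2u'(\bar w)+\frac{v(w)}s,\qquad \mathcal B=Kv(w)-2v'(w)+\frac{u(\bar w)}s . \tag{2.3}
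$$

For the gauge field, order the components as $\tau$, the geodesic direction, and the two directions normal to it. Let $G_b$ be the periodic scalar propagator. Then, up to gauge terms,

$$
D=G_b\,{\rm diag}(\cosh\rho,\cosh\rho,1,1)-\frac T{4\pi}\,{\rm diag}(1,0,0,0). \tag{2.4}
$$

To see this, start from the flat Feynman propagator in its conformal form $-\partial_\alpha\partial'_\beta\sigma/8\pi^2\sigma$ [14]. A Weyl transformation changes this expression only by gauge terms. On the optical space it equals $G_{\rm vac}\,{\rm diag}(\cos\tau,\cosh\rho,1,1)$. Since $\cos\tau\,G_{\rm vac}=\cosh\rho\,G_{\rm vac}-1/8\pi^2$, this is (2.4) at $\nu=1$.

The Green's function at a given frequency does not depend on $\beta$, so the zero mode of (2.4) is correct for all $\beta$. For $\omega\neq0$, take the curl of Maxwell's equation in the second argument to remove gauge terms. After a factor $e^{-|\omega|\rho}$ is extracted, this equation and the normalization of the singularity are polynomial identities in $|\omega|$. They hold at all positive integers, so they hold identically.

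The modes obtained in this way are those of [1]. In Feynman gauge on the cone, the two components in the plane of the cone behave as $z^{|\omega|+1}$ and $z^{|\omega|-1}$. The exception is $\omega=0$, where both behave as $z$. This exception is responsible for Kabat's surface term, and also for the constant in (2.4).

## 3. Scalar and Spinor Fields

Because the optical space is homogeneous, $f_2$ is the sum of the two-loop vacuum diagrams with one vertex held fixed. We abbreviate $\hat f=16\pi^4f_2$ and $\int=\int d\tau\int4\pi s^2d\rho$. Additive constants independent of $\nu$ and $\mu$ are dropped in intermediate steps.

The quartic interaction gives a product of tadpoles, which is the last term of (1.2). The other diagrams have three lines, with frequencies adding to zero.

We regulate these by inserting $\sigma^{\eta/2}$ and continuing to $\eta=0$. Each line is its vacuum value plus a smooth solution of the free equations. A divergence requires at least two vacuum lines, and three vacuum lines give only a constant. Two vacuum lines form a self-energy whose pole is the free wave operator, and this annihilates the third line.

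A Weyl transformation multiplies $\sigma$ by a factor at each end. It therefore changes the finite part by a multiple of the pole. For Yukawa couplings this again vanishes by the free equations, so the regulator is Weyl invariant.

It is easier to calculate with the regulator $\rho^\eta$. This amounts to integrating over $\rho>\epsilon$ and keeping the $\epsilon^0$ term, and we label it "cyl". Suppose the part of an integrand $\Phi$ with exactly two vacuum lines behaves, apart from terms odd in $\tau$, as

$$
s^2\Phi=\frac{\rho^2}{64\pi^6|w|^6}\left[k_0+k_2(\rho^2-3\tau^2)+\dots\right].
$$

With $w=|w|e^{i\varphi}$, the two regulators differ by $\eta\rho^\eta$ times

$$
\log\frac{\sqrt\sigma}{\rho}=-\log\cos\varphi+\frac{|w|^2}{24}\cos2\varphi+\dots
$$

Only terms of degree $-2$ in $w$ supply a compensating $1/\eta$. Over $|\varphi|<\pi/2$, the integral of $\cos^2\varphi\cos2\varphi$ is $\pi/4$, and that of $\cos\varphi\cos3\varphi\log\cos\varphi$ is $\pi/8$. Hence

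$$
16\pi^4\int\Phi=16\pi^4\int_{\rm cyl}\Phi+\frac{k_0}{96}-\frac{k_2}8 . \tag{3.1}
$$

We need two facts about three lines with $\mu_1+\mu_2+\mu_3\in\nu\mathbb Z$. Assume that at most one has a zero mode; the remaining case follows by continuity in $\mu$.

First, frequency conservation gives

$$
\int d\tau\;u_1^{(k)}(\bar w)\,v_2(w)v_3(w)=(v_2v_3)^{(k)}(2\rho). \tag{3.2}
$$

The same rule holds with derivatives on $v_2$ or $v_3$, and with $u$ and $v$ exchanged. Products of three $u$'s or three $v$'s integrate to zero.

Second, counting the pairs of frequencies with a given sum shows that $V_1V_2=-U_3'+(p_1+p_2)U_3$. Define $P_1=p_1(r_2+r_3)$, and cyclically. The $x^0$ and $x^2$ terms of this identity are

$$
q_1+q_2+q_3+p_1p_2+p_2p_3+p_3p_1=0,\qquad P_1+P_2=-q_1q_2-t_1-t_2-3t_3, \tag{3.3}
$$

together with their permutations.

Now consider a vertex $y\,\phi_3\psi_1\psi_2+{\rm h.c.}$ It contributes $-|y|^2Y$ to $\hat f$, where

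$$
Y=16\pi^4\int G_3W_{12},\qquad W_{12}=\frac{\mathcal A_1\mathcal B_2+\mathcal B_1\mathcal A_2}{(4\pi s)^2}.
$$

Let $\nabla^2=\partial_\tau^2+\partial_\rho^2$. Using $(1/s)'=-K/s$ and $(1/s)''=(K^2+1/s^2)/s$, we find from (2.3)

$$
\frac{\mathcal A_1\mathcal B_2+\mathcal B_1\mathcal A_2}{s}=\nabla^2\,\frac{u_1v_2+v_1u_2}{s}-2\partial_{\bar w}\frac{u_1u_2}{s^2}-2\partial_w\frac{v_1v_2}{s^2}.
$$

This expression multiplies $H_3$, which is harmonic. After the $\tau$ integral, the integrand is therefore a total $\rho$ derivative. Evaluating the boundary term with (3.2),

$$
Y_{\rm cyl}=\frac12\left[\frac{(B_1+B_2)V_3}{s}+\frac{V_1V_2}{s^2}\right]_0,\qquad B=KV-2V'.
$$

Here $V$ and $V'$ are evaluated at $2\rho$, and $[\;]_0$ is the coefficient of $\rho^0$. The terms containing $U$ equal those containing $V$, by (2.1), and have been included. We insert

$$
B=\frac1{\rho^2}+\frac p\rho+\frac16+\Big(\frac p3-4r\Big)\rho+\Big(\frac{2q}3-16t-\frac1{90}\Big)\rho^2+\dots
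$$

and obtain

$$
2Y_{\rm cyl}=16t_3-4t_1-4t_2+4q_1q_2+4(P_1+P_2-P_3)+\tfrac16(p_1+p_2)p_3-\tfrac13p_1p_2 .
$$

By (3.3) this becomes

$$
Y_{\rm cyl}=q_3(q_1+q_2)-q_1q_2+t_3-t_1-t_2-\tfrac1{12}(q_1+q_2+q_3)-\tfrac14p_1p_2 .
$$

It remains to add the correction (3.1). When the scalar is the non-vacuum line, $W_{\rm vac}=1/2\pi^4\sigma^3$ and (2.2) give $k_0=8j_3$ and $k_2=8\delta t_3-\frac23j_3$. The correction is $-\delta t_3+\frac16j_3$.

When a fermion is the non-vacuum line, the relevant terms are

$$
2\pi\,\delta\mathcal A=-4\rho(\rho-3i\tau)\Big(\delta t-\frac j{24}\Big),\qquad 2\pi\mathcal B_{\rm vac}=\frac{4\rho\bar w}{|w|^4},
$$

and their images under $\tau\to-\tau$. The terms in $p$ and $r$ have the wrong degree to contribute. Thus $k_0=0$ and $k_2=-8\delta t+\frac13j$, and each fermion adds $\delta t-\frac1{24}j$.

When $q$ is expressed through $j$, all terms linear in $j$ and $\delta t$ cancel:

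$$
Y=j_3(j_1+j_2)-j_1j_2-\tfrac14p_1p_2 . \tag{3.4}
$$

Thermal fermions have $p=0$, and (3.4) gives the Yukawa term of (1.2).

## 4. Abelian Vector Fields

A field of charge $e$ contributes $-\frac12e^2\int D^{\alpha\beta}\langle J_\alpha J_\beta\rangle$ to $f_2$, together with local terms. Its two lines have opposite twists, so $p_1=-p_2=p$ and $r_1=-r_2=r$, while $q$ and $t$ are equal. One-particle reducible diagrams vanish because $\langle J\rangle=0$ in the states we use. Gauge terms in $D$ drop out, since the current is conserved and its correlator falls faster than $e^{-2\rho}$.

We call the first term of (2.4) $\tilde D$ and treat the two terms separately.

The constant term acts like a uniform $A_\tau$, which shifts $\mu$. In a gauge invariant scheme its total contribution is $\frac12(-T/4\pi)\,e^2\partial_\mu^2f_1$. The one-loop free energies are

$$
f_1^{\rm scalar}=-\frac T{6\pi}\sum_\omega|\omega|^3=\frac t{\pi^2},\qquad
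f_1^{\rm Weyl}=\frac T{2\pi}\sum_\omega\Big(\frac{|\omega|^3}3-\frac{|\omega|}4\Big)=-\frac{t-q/8}{\pi^2},
$$

for a complex scalar and a Weyl fermion. The constant term therefore contributes

$$
\hat f=-e^2\nu q\quad({\rm scalar}),\qquad \hat f=e^2\nu\left(q-\tfrac18\right)\quad({\rm Weyl}). \tag{4.1}
$$

Our regulator needs a counterterm to make the vacuum polarization transverse. In flat space $\langle J_\alpha J_\beta\rangle=C_JI_{\alpha\beta}/x^6$, with $I=\delta-2\hat x\hat x$. The coefficient is $C_J=1/2\pi^4$ for a Weyl fermion and $1/4\pi^4$ for a complex scalar. The Fourier transform of $I_{\alpha\beta}/x^{2\gamma}$ is

$$
\pi^2\,2^{4-2\gamma}k^{2\gamma-4}\,\frac{\Gamma(2-\gamma)}{\Gamma(\gamma+1)}\left[(\gamma-1)\delta_{\alpha\beta}+2(2-\gamma)\hat k_\alpha\hat k_\beta\right].
$$

As $\gamma\to3$ the pole is transverse, but a finite longitudinal part $-\pi^2k^2/24$ remains.

The pole annihilates pure gauge fields, so the regulated action of a pure gauge field is Weyl invariant. This fixes the curvature terms to be those of the Paneitz operator. The counterterm is

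$$
-\frac{\pi^2e^2C_J}{48}\Big[(\nabla\!\cdot\!A)^2-2\big(R^{\alpha\beta}-\tfrac13Rg^{\alpha\beta}\big)A_\alpha A_\beta\Big]
=-\frac{\pi^2e^2C_J}{48}\left[(\nabla\!\cdot\!A)^2-4A_\tau^2\right].
$$

We evaluate it with $\delta\tilde D$. The spatial block of $\tilde D$ is $G_b\,\partial_i\hat x\cdot\partial'_k\hat y$, where $\hat x$ and $\hat y$ lie on the unit hyperboloid and $\Delta_{H^3}\hat x=3\hat x$. At coincident points this gives

$$
\langle(\nabla\!\cdot\!A)^2\rangle=-(\partial_\tau^2+\Delta_{H^3}+9)\,\delta G_b=-8\,\delta G_b,\qquad\langle A_\tau^2\rangle=\delta G_b .
$$

The counterterm therefore contributes

$$
\hat f=\tfrac14e^2\kappa_0\quad({\rm scalar}),\qquad\hat f=\tfrac12e^2\kappa_0\quad({\rm Weyl}). \tag{4.2}
$$

For a Weyl fermion, the vertices in the $\tau$ and geodesic directions are diagonal in spin, and their contributions to the trace of $\langle JJ\rangle$ cancel. The two normal directions give $2W_{12}$. The diagram with $\tilde D$ is thus $-e^2Y$ with $j_3=\kappa_0$. The only covariant counterterm bilinear in the fermion is the kinetic term, whose expectation value vanishes.

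Adding (4.1) and (4.2) gives

$$
\hat f/e^2=j^2-2j\kappa_0-\tfrac14p^2+\tfrac12\kappa_0+\nu\left(j-\tfrac16\right).
$$

The first identity in (3.3) reads $2j+\kappa_0=p^2$. Restoring the constant, we find

$$
\hat f_{\rm Weyl}=e^2\left[\,j^2-2j\kappa_1+\tfrac14p^2-\tfrac16(\nu-1)\right]. \tag{4.3}
$$

The constant in the propagator has turned $\kappa_0$ into $\kappa_1$.

For a complex scalar,

$$
\langle J_\alpha J_\beta\rangle=G_1\,\partial_\alpha\partial'_\beta G_2-\partial_\alpha G_1\,\partial'_\beta G_2+(1\leftrightarrow2).
$$

With $\nabla$ the flat gradient in $(\tau,\rho)$, the wave equation is $\nabla^2G=-2K\partial_\rho G-G$. Using it,

$$
\tilde D\cdot\langle JJ\rangle=2G_b\left[\cosh\rho\,(\nabla G_1\!\cdot\!\nabla G_2+G_1G_2)+s\,\partial_\rho(G_1G_2)\right]
=\frac{H_b\,\nabla^2(KH_1H_2)}{(4\pi)^3s^2}. \tag{4.4}
$$

This is again a total derivative. Let $S=16\pi^4\int\tilde D\cdot\langle JJ\rangle$. The rule (3.2) gives

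$$
\begin{aligned}
S_{\rm cyl}&=\frac12\left[\frac{V_1V_2+V_1V_b+V_2V_b}{s^2}-2K(V_1'+V_2')V_b\right]_0\\
&=-4t+8t_b-4pr+2q^2-q+\tfrac16p^2 .
\end{aligned}
$$

For these three lines, (3.3) becomes

$$
p^2=2q+q_b,\qquad pr=t+\tfrac32t_b+\tfrac12q^2=4t+t_b+qq_b .
$$

The correction (3.1) from the photon line is $-\delta t_b+\frac16\kappa_0$, as for the scalar line in Section 3. Inserting (2.2) in (4.4), each charged line has $k_0=0$ and $k_2=-8\delta t-\frac23j$, and adds $\delta t+\frac1{12}j$. The result is

$$
S=2j\kappa_0-j^2+\tfrac12(\kappa_0-j). \tag{4.5}
$$

Two further local terms are needed for the scalar.

The first comes from the seagull vertex and from the delta function $\frac14g_{\alpha\beta}\,\delta^4(x-y)$ in $\partial_\alpha\partial'_\beta G_{\rm vac}$, which the regulator omits. Together they give $\frac34e^2\langle A^2\rangle\langle|\phi|^2\rangle$, with $\langle A^2\rangle$ calculated from $\delta D$. The part $\delta\tilde D$ contributes $3e^2j\kappa_0$ to $\hat f$. Equation (4.1) already includes this local term for the whole constant $-T/4\pi$. We must remove it for the vacuum part $-1/8\pi^2$, which adds $\frac38e^2j$.

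The second maintains the conformal coupling. In flat space the vacuum self-energy is

$$
-e^2\iint G\;(\bar\phi\,\partial_\alpha-\partial_\alpha\bar\phi)\,(\phi\,\partial'^\alpha-\partial'^\alpha\phi)\,G .
$$

Pass to the metric $e^{-2\chi}\delta_{\alpha\beta}$ and work to first order in $\chi$, so that $R=6\Box\chi$. The photon propagator changes by gauge terms of the form $\partial\chi\,\partial'\log\sigma$. These drop out for on-shell $\phi$, because $\sigma^{\eta/2}\partial'\log\sigma$ is a gradient.

The regulator changes by the factor $1-\frac\eta2(\chi(x)+\chi(y))$, which multiplies the pole $G^2|x|^\eta\to\delta^4(x)/8\pi^2\eta$. The change in the self-energy is therefore

$$
\frac{e^2}{16\pi^2}\int\left(\tfrac12\partial\chi\cdot\partial|\phi|^2+4\chi|\partial\phi|^2\right)=\frac{e^2}{64\pi^2}\int R\,|\phi|^2 ,
$$

where we used $|\partial\phi|^2=\frac12\Box|\phi|^2$. Cancelling this, with $R=-6$ on the optical space, adds another $\frac38e^2j$.

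The total is $e^2\left(-\frac12S+3j\kappa_0+\frac14\kappa_0-\nu q+\frac34j\right)$. With the constant restored,

$$
\hat f_{\rm scalar}=e^2\left[\tfrac12j^2+2j\kappa_1-\tfrac1{12}(\nu-1)\right]. \tag{4.6}
$$

Equations (4.3) and (4.6) establish (1.2) for an abelian gauge group.

## 5. Non-Abelian Vector Fields

At two loops, the diagrams containing matter are those of Section 4 with $e^2$ replaced by $g^2\dim G$ times the index of the representation. The diagrams containing only gluons and ghosts give

$$
\hat f_{\rm glue}=g^2C_A\dim G\;X(\nu),
$$

and $X$ does not depend on the matter content. We can therefore determine it in $\mathcal N=4$ Yang–Mills theory, with the supersymmetric boundary conditions of [8].

For $\nu>1$, choose $\mu_1,\mu_2,\mu_3>0$ with $\sum_i\mu_i=\nu-1$. Twist by the R-symmetry so that the three complex scalars $Z_i$ have shifts $\mu_i$, their partners $\psi_i$ have shifts $\mu_i+\frac12$, and the gaugino has shift $\nu-\frac12$. The gauge field is untwisted.

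This twist preserves one supercharge of each chirality, with frequencies $\pm\frac12$. The state is also invariant. Indeed, the Ward identities for the free propagators relate a boson mode to a fermion mode whose frequency differs by $\frac12$. They hold in the vacuum. By the polynomial argument of Section 2, they continue to hold whenever the two frequencies do not have opposite signs, and our range of $\mu_i$ ensures this.

The derivative of the $\mathcal N=4$ Lagrangian with respect to $g$ is a sum of variations under these two supercharges, up to equations of motion and a divergence. A divergence has zero expectation value in a homogeneous state. It follows that the two-loop free energy vanishes in the twisted theory.

The scheme does not affect this conclusion. Redefinitions of the couplings enter only at the next order, and the coefficient of $R|Z_i|^2$ has been fixed by Weyl invariance.

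We now add the diagrams, in units of $g^2C_A\dim G$. Write $z_i$ for the value of $j$ for $Z_i$, and $j_A,p_A$ with $A=1,\dots,4$ for the fermions. There is one Yukawa vertex for each pair of fermions, with $|y|^2=2$. Each $Z_i$ couples to two complementary pairs. The potential gives $2\sum_{i<k}z_iz_k$ from the F-terms and $\frac12\sum_iz_i^2$ from the D-terms.

Combining these with (3.4), (4.3) and (4.6), the sum is

$$
X-\kappa_1^2-\tfrac{11}{12}(\nu-1)+\Big(\kappa_1+\sum_iz_i-\sum_Aj_A\Big)^2+\frac14\Big(\sum_Ap_A\Big)^2 . \tag{5.1}
$$

This expression holds for any twist. For the supersymmetric twist, (2.1) gives

$$
z_i=\kappa_0+\tfrac12\mu_i(\mu_i-\nu),\qquad j_{\psi_i}=z_i+\tfrac12\mu_i-\tfrac14(\nu-1),\qquad j_{\rm gaugino}=\kappa_0-\tfrac14(\nu-1).
$$

Hence $\sum z_i-\sum j_A=-\kappa_1$. Also

$$
\sum_Ap_A=\tfrac12(\nu-1)+\sum_i\left(\mu_i-\tfrac12(\nu-1)\right)=0 .
$$

Both squares in (5.1) vanish, and the Ward identity gives

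$$
X=\kappa_1^2+\tfrac{11}{12}(\nu-1). \tag{5.2}
$$

The terms linear in $\nu-1$ in (4.3), (4.6) and (5.2) combine into $\frac14b_0(\nu-1)$. This completes the derivation of (1.2).

The result passes several checks, none of which was used as input.

(i) The Ward identity must give the same $X$ for all allowed $\mu_i$. It does, and this tests the curvature counterterm in Section 4.

(ii) As $\nu\to\infty$ we recover the flat space two-loop free energy [10],
$$g^2\dim G\;T^4\left(\tfrac1{144}C_A+\tfrac5{576}T_F+\tfrac5{288}T_S\right).$$

(iii) In a conformal theory without scalars, $c=-\pi^2f''(1)$ [11]. Using $\kappa_1'(1)=-\frac13$ and $\kappa_{1/2}'(1)=-\frac1{12}$, equation (1.2) gives

$$
\delta c=\frac{g^2\dim G}{16\pi^2}\left(-\frac29C_A+\frac7{72}T_F\right).
$$

The comparison is guaranteed only for $b_0=0$. In fact both coefficients separately agree with the two-loop stress tensor correlator, eq. (4.1) of [15]. If the contact term were dropped from $\kappa_1$, they would instead be $-\frac1{18}$ and $-\frac5{72}$.

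## 6. Entropy

The energy density is $\varepsilon=f-\nu\,\partial_\nu f$, measured from its value at $\nu=1$. Without scalars, its two-loop part is

$$
\varepsilon_2=\frac{g^2\dim G}{16\pi^4}\left[C_A\,\frac{25-46\nu^2+24\nu^3-3\nu^4}{144}-T_F\,\frac{19+14\nu^2-48\nu^3+15\nu^4}{576}\right]. \tag{6.1}
$$

The one-loop energy density is even in $\nu$ and does not see the contact term. The $\nu^3$ terms in (6.1) are the interference between the contact term and the thermal tadpoles.

From now on we take the theory to be conformal, so that $b_0=0$ at leading order. Then $\varepsilon/z^4$ is the Rindler energy density. Write $Z_n$ for the partition function at $\beta=2\pi n$, so that $\nu=1/n$. For a spherical horizon the Rényi entropy contains the universal term

$$
\frac{\log Z_n-n\log Z_1}{1-n}\supset-4a_n\log(R/\epsilon).
$$

The conical partition function and the bulk thermal one have the same energy. Their logarithms therefore differ by a constant, apart from a term linear in $\beta$ which cancels in the entropy. Using ${\rm Vol}(H^3)=-2\pi\log(R/\epsilon)$ [16],

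$$
a_n=\pi^2\,\frac{f(1)-f(\nu)}{\nu-1}+a_{\rm edge}. \tag{6.2}
$$

At one loop, $a_{\rm edge}=\frac1{12}\dim G$ [2]. This is the universal part of Kabat's contact term.

Consider first a Banks–Zaks fixed point [17], which has no scalars and has $T_F=\frac{11}2C_A$ at leading order. At $n=1$, the coefficient $a_1$ is the Euler anomaly $a$ [16], which has no correction of order $g^2$ [18]. By (1.2), $f_2'(1)$ is proportional to $b_0$ and also vanishes. Equation (6.2) then shows that $a_{\rm edge}$ is not renormalized at order $g^2$.

The whole correction thus comes from $f_2$. With $h=g^2C_A\dim G/16\pi^2$,

$$
\delta a_n=-\frac h{128}\,(\nu-1)\left(7\nu^2-26\nu-1\right). \tag{6.3}
$$

The same calculation covers horizons that are not round. For a bifurcation surface of any shape, the logarithmic term depends only on $a_n$ and on the coefficient of the Weyl tensor. The relation of [19] fixes the latter to be $c_n=\pi^2\varepsilon/(\nu-1)$, which is given at order $g^2$ by (6.1).

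Equation (6.3) also determines the stress tensor three-point function. Expand $\langle TTT\rangle$ in the three free field structures, with coefficients $n_s,n_W,n_V$. In a theory without scalar operators of dimension two, $f'''(1)$ is linear in these coefficients [12].

The linear form can be fixed by three examples. A free Weyl fermion has $-\pi^2f'''(1)=\frac7{240}$, and a free vector has $\frac1{30}$. Einstein gravity has $n_s:n_W:n_V=6:4:1$. Its hyperbolic black holes [7] give $f''\propto x^4/(2x^2+1)$ with $\nu=2x-1/x$, so that $f'''(1)=\frac89f''(1)$. Together with the standard expressions for $a$ and $c$,

$$
a=\frac{n_s}{360}+\frac{11n_W}{720}+\frac{31n_V}{180},\qquad c=\frac{n_s}{120}+\frac{n_W}{40}+\frac{n_V}{10},\qquad -\pi^2f'''(1)=\frac{13n_s}{1080}+\frac{7n_W}{240}+\frac{n_V}{30}.
$$

From (6.3), the corrections to these three quantities are $0$, $\frac5{16}h$ and $\frac9{16}h$. Solving,

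$$
\delta n_s=\tfrac{189}2\,h,\qquad\delta n_W=-20\,h,\qquad\delta n_V=\tfrac14\,h . \tag{6.4}
$$

The free theory has $n_s=0$, so positivity of the energy flux [20] requires $\delta n_s\ge0$. This holds.

Kusuki and Tang [13] consider the excess of $\pi^2\left(\frac{n_s}{90}+\frac{7n_W}{360}+\frac{n_V}{45}\right)$ over the coefficient of $T^4$ in the pressure. They show that at a Banks–Zaks fixed point it is at least $\frac{21}{384}g^2C_A\dim G$. Equation (6.4) gives its value, $\frac{37}{384}g^2C_A\dim G$.

Finally, consider $\mathcal N=4$ Yang–Mills theory with thermal boundary conditions. We use (5.1) with $\kappa_1+3\kappa_0-4\kappa_{1/2}=\frac12\nu(\nu-1)$ and find

$$
f_2=\tfrac14\,g^2C_A\dim G\;T^2\Big(T-\frac1{2\pi}\Big)^2 .
$$

The coupling is exactly marginal, so the derivative of $\log Z_n$ with respect to it is the integral of a local one-point function. Adding the correction to the free result [21],

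$$
\frac{a_n}{a}=\frac{1+n+7n^2+15n^3}{24n^3}-\frac{g^2C_A}{16\pi^2}\,\frac{1-n}{n^3}+\dots \tag{6.5}
$$

Elementary scalars restrict the range of such formulas. Their static modes on $H^3$ are gapless, so the two-loop term is the leading correction only where the induced mass squared is positive. The expansion is also not uniform as $n\to1$, as is familiar from scalar models [6,12]. In the $\mathcal N=4$ theory the induced mass squared is proportional to $\nu(\nu-1)$, as one sees by differentiating (5.1) with respect to $z_i$. Equation (6.5) therefore applies at fixed $n<1$ as $g\to0$.

## 7. Conclusions

We have extended the one-loop partition function of [1] to two loops, for any massless renormalizable gauge theory in four dimensions. On the optical space the two-loop matter integrands are total derivatives, and supersymmetry then fixes the gluon diagrams. The result is a quartic polynomial in the temperature, built from the same three functions that appear at one loop.

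The contact term now has two separate effects. It supplies the edge constant in the entropy, which we found to be unchanged at order $g^2$ at Banks–Zaks fixed points. It also modifies the interactions of the thermal atmosphere, where it contributes to the energy density and to the central charge $c$. In the second role it multiplies no cutoff and cannot be absorbed in a renormalization of Newton's constant.

Our calculation is perturbative, at fixed $\beta$, and for massless fields. Masses remove the conformal structure that made the integrands total derivatives. We do not know whether the polynomial form survives at three loops.

## References

[1] D. Kabat, Nucl. Phys. B453, 281 (1995), hep-th/9503016.

[2] W. Donnelly and A. C. Wall, arXiv:1412.1895 and arXiv:1506.05792; K.-W. Huang, arXiv:1412.2730.

[3] D. Anninos, F. Denef, Y. T. A. Law and Z. Sun, arXiv:2009.12464; M. Grewal, Y. T. A. Law and K. Parmentier, arXiv:2211.16644; A. Ball, Y. T. A. Law and G. Wong, arXiv:2403.14542.

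[4] D. Kabat and D. Sarkar, arXiv:1206.5642.

[5] H. Casini, M. Huerta, J. M. Magán and D. Pontello, arXiv:1911.00529.

[6] D. Kabat, S. Shenker and M. Strassler, hep-th/9506182; M. Metlitski, C. Fuertes and S. Sachdev, arXiv:0904.4477; D. Diakonov and K. Bazarov, arXiv:2301.07478.

[7] L.-Y. Hung, R. C. Myers, M. Smolkin and A. Yale, arXiv:1110.1084; D. Galante and R. C. Myers, arXiv:1305.7191.

[8] T. Nishioka and I. Yaakov, arXiv:1306.2958; X. Huang and Y. Zhou, arXiv:1408.3393; M. Crossley, E. Dyer and J. Sonner, arXiv:1409.0542.

[9] O. Aharony, J. Marsano and M. Van Raamsdonk, hep-th/0608156; M. Mussel and R. Yacoby, arXiv:0909.0407.

[10] See P. Arnold and C. Zhai, hep-ph/9410360, and A. Gynther and M. Vepsäläinen, hep-ph/0510375.

[11] E. Perlmutter, arXiv:1308.1083.

[12] J. Lee, A. Lewkowycz, E. Perlmutter and B. R. Safdi, arXiv:1407.7816.

[13] Y. Kusuki and Y. Tang, arXiv:2610.37449, eq. (19).

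[14] The conformal form of the propagator goes back to S. L. Adler, Phys. Rev. D6, 3445 (1972).

[15] M. F. Zoller and K. G. Chetyrkin, arXiv:1209.1516.

[16] H. Casini, M. Huerta and R. C. Myers, arXiv:1102.0440.

[17] T. Banks and A. Zaks, Nucl. Phys. B196, 189 (1982).

[18] I. Jack and H. Osborn, Nucl. Phys. B343, 647 (1990).

[19] A. Lewkowycz and E. Perlmutter, arXiv:1407.8171.

[20] D. M. Hofman and J. Maldacena, arXiv:0803.1467.

[21] D. V. Fursaev, arXiv:1201.1702.
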